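\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{ateo}{Theorem}
\renewcommand{\theateo}{\Alph{ateo}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deft}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Gal{Gal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\title{A classification of the Fuchsian lattices that mate algebraically with rational maps}
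\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Fuchsian lattices that can be mated with a power map by an algebraic correspondence on a compact Riemann surface. They are exactly those that become finite cyclic or dihedral when their parabolic elements are killed: the quotient orbifold is a punctured sphere with at most two cone points, or with cone points of orders $2,2,n$. The answer is the same for arbitrary polynomials and parabolic maps with connected Julia set, provided each iterate of the map is represented in the mating by a single algebraic function. We also show that the grand orbits of every such mating come from a composition of two deleted covering correspondences, and that a correspondence acting as a cocompact lattice is a M\"obius group in an algebraic coordinate. The main tool is an action of the Galois group of the correspondence on a tree.
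\end{abstract}

\section{Introduction}

An algebraic correspondence can act as a Fuchsian group on one part of a Riemann surface and as a rational map on another. Bullett and Penrose \cite{BP} found the first such \textit{mating}, for the modular group. Since then the supply of maps that can be mated has become very large, while the supply of groups has grown slowly. Its most recent members are the free products of two finite cyclic groups, treated by Bullett, Lomonaco and Ratis Laude \cite{BLR} and by Luo, Mj and Mukherjee \cite{LMM1}. The correspondences in these works, like their predecessors, have a special shape. They are compositions $\Cov_0^P\circ\Cov_0^Q$, where $\Cov_0^P$ sends a point to the other points of its fibre under a map $P$. (A M\"obius involution is the case $\deg P=2$.)

This raises two basic questions. Which lattices can be mated by an algebraic correspondence? And must the correspondence be built from two covering correspondences? In this paper we answer both for matings with $z^d$, and more generally for all matings that satisfy an irreducibility condition. We put no restriction on the genus of the surface or on the degree or shape of the correspondence.

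\subsection{Statement of results}

Let $\Gamma$ be a lattice in the group of conformal automorphisms of $\D$, and let $\Sigma=\D/\Gamma$. Let $R$ be a rational map with a completely invariant simply connected Fatou component, and let $K$ be the complement of that component. Roughly, a correspondence $F$ on a compact Riemann surface $X$ is a mating of $\Gamma$ with $R$ if it has the orbits of $\Gamma$ on an invariant finite union of disks $\Omega$, and has a branch conjugate to $R$ on a copy of $K$ bordering $\Omega$. The mating is \textit{irreducible} if the graph of each iterate of this branch lies on an irreducible curve. Precise definitions are in Subsection~\ref{ss.corr}. Irreducibility is automatic when $K$ is a closed Jordan disk. It also holds for the parabolic matings of \cite{BLLM,BLR} whenever no critical orbit hits the parabolic point.

\begin{ateo}\label{A}
The following are equivalent for a Fuchsian lattice $\Gamma$.
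\begin{enumerate}[(1)]
\item $\Gamma$ has an irreducible mating with some rational map, on some compact Riemann surface.
\item For some $d\ge2$, $\Gamma$ has a mating with $z^d$ of the form $\Cov_0^P\circ\Cov_0^Q$, with $P,Q$ rational maps.
\item $\Sigma$ is a sphere with at least one puncture, and it has either at most two cone points, or exactly three, of orders $2,2,n$.
\item The quotient of $\Gamma$ by the subgroup generated by its parabolic elements is a finite cyclic or dihedral group.
\end{enumerate}
\end{ateo}

The main content is the implication $(1)\Rightarrow(3)$. It shows in particular how far the constructions of \cite{BLR,LMM1} can be extended to more factors.

\begin{cor}
A lattice that is a free product of $r\ge3$ nontrivial finite cyclic groups has a mating with some $z^d$ if and only if $r=3$ and two of the factors have order $2$.
\end{cor}

So $C_2*C_2*C_n$ can be mated with a power map, while $C_2*C_3*C_3$ cannot. The existence half of Theorem~\ref{A} takes the following form, where a point of order $1$ means an ordinary point.

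\begin{ateo}\label{B}
Suppose that $\Sigma$ is a sphere with $k\ge1$ punctures.
\begin{enumerate}[(1)]
\item If its cone points are among two points of orders $a,b\ge1$, there are rational maps $P,Q$ of degrees $ka,kb$ such that $F=\Cov_0^P\circ\Cov_0^Q$ is a mating of $\Gamma$ with $z^d$, where $d=(ka-1)(kb-1)$.
\item If its cone points have orders $2,2,n$, there are a rational map $P$ of degree $2kn$ and a M\"obius involution $J$ such that $F=\Cov_0^P\circ J$ is a mating of $\Gamma$ with $z^d$, where $d=2kn-1$.
\end{enumerate}
In both cases $\Ch\setminus\Omega$ consists of two closed Jordan disks meeting at finitely many points. A branch of $F$ on one disk, and a branch of $F^{-1}$ on the other, are conformally conjugate to $z^d$.
\end{ateo}

Our third result explains the common shape of the known examples.

\begin{ateo}\label{C}
Let $F$ be an irreducible mating of $\Gamma$ with $R$ on $X$. There are nonconstant holomorphic maps of compact Riemann surfaces $P:X'\to Y_1$, $Q:X'\to Y_2$ and $\varpi:X\to Y_1$ with the following properties.
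\begin{enumerate}[(1)]
\item Points $z,w\in X$ lie in one grand orbit of $F$ if and only if $P^{-1}(\varpi(z))$ and $P^{-1}(\varpi(w))$ lie in one grand orbit of $\Cov_0^P\circ\Cov_0^Q$.
\item If each $z\in X'$ is viewed as an edge from $P(z)$ to $Q(z)$, all but countably many of these grand orbits are trees.
\item $\deg R$ is a power of $(\deg P-1)(\deg Q-1)$.
\item If $\Sigma$ has $k$ punctures and exactly two cone points, of distinct orders $a,b\ge3$, then the degrees of $P$ and $Q$ are $ka$ and $kb$ in some order.
\end{enumerate}
\end{ateo}

For cocompact lattices there is a rigidity statement that assumes nothing about the complement of $\Omega$. The map $\phi_1:\D\to X$ in it is the uniformizing map of Definition~\ref{d.acts}.

\begin{ateo}\label{D}
Suppose that a correspondence $F$ on $X$ acts as a cocompact lattice $\Gamma$ on $\Omega$. Then the irreducible components of all compositions of $F$ and $F^{-1}$ have uniformly bounded bidegree. Moreover, there are a nonconstant meromorphic function $y$ on $\D$, algebraic over $\phi_1^*\C(X)$, and a homomorphism $\varrho:\Gamma\to\PSL(2,\C)$ such that $y\circ\gamma=\varrho(\gamma)\circ y$ for all $\gamma\in\Gamma$.
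\end{ateo}

Finally, Theorem~\ref{A} applies to the conformal matings of \cite{MM1,LMM2}, which are not assumed in advance to come from a correspondence.

\begin{cor}\label{c.conf}
Let $A$ be a covering of $\s^1$ that is given by elements of $\Gamma$ on finitely many arcs, and whose grand orbits agree with the $\Gamma$-orbits on a set of full measure. If $\Gamma$ does not satisfy condition (3) of Theorem~\ref{A}, then every conformal mating of $A$ with a polynomial whose Julia set is a Jordan curve is a transcendental function.
\end{cor}

\subsection{Background and prior constructions}

The matings of \cite{BP} were extended to all quadratic parabolic maps with connected Julia set by Bullett and Lomonaco \cite{BL}. Hecke groups were treated by Bullett and Freiberger \cite{BF} and by Bullett, Lomonaco, Lyubich and Mukherjee \cite{BLLM}. Mj and Mukherjee \cite{MM1,MM2} introduced a second method, in which a circle map that encodes the group is welded to a polynomial by means of the David extension theorem of \cite{LMMN}. It gives correspondences for punctured spheres with at most one cone point of order $2$ and at most one of higher order, and it was extended to large classes of polynomials in \cite{LLM}. The papers \cite{BLR,LMM1} allow two cone points of higher order when there is a single puncture. See \cite{LM} for a survey.

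\subsection{Relation to other work}

The closest result is a recent theorem of Luo, Mj and Mukherjee \cite{LMM2}. They construct conformal matings with polynomials for almost all lattices. They also prove \cite[Theorem C]{LMM2} that, for a cocompact lattice or a lattice of positive genus, the mating of a polynomial with an orbit equivalent piecewise M\"obius circle covering never gives an algebraic correspondence. Thus the need for a cusp and for genus zero is due to them in that setting, where they make no irreducibility assumption. Their theorem leaves open which cusped groups of genus zero occur. Theorem~\ref{A} shows that most signatures do not, and it also covers correspondences that are not built from such a circle covering. Their proof uses the local monodromy at the break points of the circle map. Proposition~\ref{p.width} below is also a restriction at cusps, but it is obtained by a different argument.

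The idea of letting field automorphisms act on the generic orbit of a correspondence appears in Krishnamoorthy's work \cite{Kri}. We combine it with the theorem of Mosher, Sageev and Whyte on quasi-actions on trees \cite{MSW}. Theorem~\ref{C} is a general counterpart of the factorization theorems in \cite{BLR}, which concern a prescribed action of a triangle group. The proof of Theorem~\ref{B} follows the welding scheme of \cite{MM2,LMM1}. We need it for two cone points of order at least $3$ with several punctures, and for the orders $2,2,n$.

\subsection{Questions}

\begin{enumerate}
\item \emph{Reducible matings.} If $K$ has cut points, the branch may be given by different algebraic functions on different parts of $K$. We do not classify such matings. Can they involve a lattice outside the list of Theorem~\ref{A}?
\item \emph{Genus.} Is the surface $X'$ constructed in the proof of Theorem~\ref{C} always a sphere?
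\item \emph{Pairs of groups.} Which pairs of cusped lattices can be uniformized simultaneously by one correspondence? The results of Section~\ref{s.galois} apply to this problem as they stand.
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{s.prelim} contains the definitions and a counting argument for lattices acting on trees. Section~\ref{s.galois} introduces the Galois group, constructs its tree and proves Theorem~\ref{D}. Section~\ref{s.obstruction} proves the obstruction in Theorem~\ref{A}, together with Theorem~\ref{C} and Corollary~\ref{c.conf}. Section~\ref{s.welding} proves Theorem~\ref{B} and completes the proof of Theorem~\ref{A}.

\section{Maps, groups and correspondences}\label{s.prelim}

\subsection{The maps}

Throughout, $R$ is a rational map of degree $d\ge2$ with a completely invariant simply connected Fatou component $\cA$, and $K=\Ch\setminus\cA$. A Riemann map conjugates $R|_\cA$ to a Blaschke product whose Julia set is the unit circle. We may therefore identify the circle of prime ends of $\cA$, with its boundary orientation, with $\T=\R/\Z$ so that $R$ acts as $m(t)=dt$. We use the following classical facts about prime ends and the corresponding rays \cite[Chapters 1 and 2]{Pom}. None of them requires local connectivity.
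\begin{enumerate}[(P1)]
\item The rays in any interval of $\T$ have uncountably many landing points.
\item A curve in $\cA$ ending at $z\in K$ converges to a prime end whose ray lands at $z$. We call this prime end an \textit{access} to $z$. Two such curves give the same access if and only if they can be joined by arcs of $\cA$ in arbitrarily small neighborhoods of $z$.
\item Only countably many points have more than two accesses.
\end{enumerate}

\begin{lema}\label{l.access}
Suppose that $z\in K$ has at most two accesses. Let $g$ be an orientation-preserving homeomorphism between neighborhoods of $z$ that fixes all points of $K$ near $z$. Then $g$ preserves each access to $z$.
\end{lema}
\begin{proof}
Near $z$ the map $g$ preserves $\cA$, so by (P2) it permutes the accesses. Suppose that it exchanges $t_1$ and $t_2$. Let $\alpha$ be an oriented Jordan curve meeting $K$ only at $z$, arriving through $t_1$ and leaving through $t_2$. Near $z$, its image agrees with a Jordan curve $\alpha'$ of the same kind that arrives through $t_2$ and leaves through $t_1$. Let a ray $t_3$ land at a point other than $z$, and let $K'$ be the component of $K\setminus\{z\}$ containing that point. The side of $\alpha$ on which $K'$ lies is determined by the cyclic order of $t_1,t_2,t_3$. Hence $K'$ is to the left of one of $\alpha,\alpha'$ and to the right of the other. But $K'$ accumulates at $z$, since $K$ is a continuum, and $g$ preserves orientation and fixes the points of $K'$ near $z$. This is a contradiction.
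\end{proof}

\subsection{The groups}\label{ss.groups}

Suppose that $\Sigma$ has $k\ge1$ punctures, so that $\Gamma$ is virtually free. Let $\Gamma$ act properly and cocompactly on a locally finite tree $T$ without leaves. The stabilizer of a parabolic point $c\in\s^1$ is infinite cyclic, so it translates along a line of $T$, the \textit{axis} of $c$. By Floyd's theorem \cite{Flo}, there is a continuous equivariant surjection
\[ \Phi:\partial T\to\s^1 \]
whose fibre over a parabolic point consists of the two ends of its axis, and whose other fibres are single points. Equivariance and continuity have two consequences. First, $\Phi$ sends the attracting end of a hyperbolic element to its attracting fixed point. Second, as $y$ tends to a parabolic point $c$ from one side, $\Phi^{-1}(y)$ tends to one end of the axis of $c$, and the other side gives the other end. To see the latter, write $y=g^ny'$, where $g$ generates the stabilizer of $c$ and $y'$ stays in a compact subset of $\s^1\setminus\{c\}$.

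A \textit{branch vertex} is a vertex of valence at least $3$. The \textit{width} of $c$ is the number of branch vertices on its axis, counted modulo the stabilizer of $c$. Let $T^*$ be the tree obtained from $T$ by erasing the vertices of valence $2$.

\begin{prop}\label{p.count}
If every parabolic point has width at most $2$, then $\Gamma$ satisfies condition (3) of Theorem~\ref{A}. If in addition $\Sigma$ has exactly two cone points, of orders $a,b\ge3$, then every edge of $T^*$ joins a vertex of valence $ka$ to one of valence $kb$.
\end{prop}
\begin{proof}
Put $\mathsf v=\sum 1/|\Gamma_v|$ and $\mathsf e=\sum1/|\Gamma_e|$, where the sums run over the orbits of vertices and of unoriented edges of $T^*$, and $\Gamma_e$ is the setwise stabilizer. Then $\chi(\Sigma)=\mathsf v-\mathsf e$. This is the usual formula for a graph of finite groups, and it remains true with inversions because subdivision does not change $\mathsf v-\mathsf e$.

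An edge $e$ divides $\partial T$ into two Cantor sets. Their images under $\Phi$ are proper closed subsets that cover $\s^1$, so they have at least two points in common. Thus $e$ lies on the axes of at least two parabolic points. The group $\Gamma$ acts freely on the pairs $(e,c)$ with $e$ on the axis of $c$. Counting orbits of pairs in two ways gives
\[ 2\mathsf e\le\sum_{c \bmod \Gamma}\operatorname{width}(c)\le2k. \]
So, if $\Sigma$ has genus $g$ and cone points of orders $\nu_i$,
\begin{equation}\label{e.euler}
2-2g-\sum_i\Big(1-\frac1{\nu_i}\Big)=\chi(\Sigma)+k\ge\mathsf v>0 .
\end{equation}
Hence $g=0$, and there are at most two cone points, or three of orders $2,2,n$, or three of orders $2,3,n$ with $n\in\{3,4,5\}$. In the last case the left side of \eqref{e.euler} is $1/n-1/6\le1/6$. However, a maximal finite subgroup of order $3$ cannot invert an edge, so it is the stabilizer of a vertex, and $\mathsf v\ge1/3$. This excludes the last case.

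Now suppose that there are exactly two cone points, of orders $a,b\ge3$, so that $\mathsf v\le1/a+1/b$. The cone group of order $a$ either is the stabilizer of a vertex, or has a subgroup of index two that is. This vertex contributes $1/a$ or $2/a$ to $\mathsf v$. The same holds for $b$, with a vertex in a different orbit. Therefore equality holds in \eqref{e.euler}: there are two orbits of vertices, their stabilizers have orders $a$ and $b$, $\mathsf e=k$, and all widths equal $2$. As $\Gamma$ is generated by elliptic and parabolic elements, it preserves the bipartition of $T^*$. The two orbits are thus the two classes of the bipartition, and their valences are $a\mathsf e$ and $b\mathsf e$.
\end{proof}

\subsection{Correspondences}\label{ss.corr}

Let $X$ be a compact connected Riemann surface. A \textit{correspondence} on $X$ is an algebraic curve $F\subset X\times X$ with no horizontal or vertical component, regarded as a multivalued map. Its \textit{grand orbits} are the classes of the equivalence relation it generates. This relation is a countable union of irreducible curves, namely the components of the compositions of $F$ and $F^{-1}$. We call them \textit{orbit curves}. For a holomorphic map $P$ of degree at least $2$ from $X$ to a compact Riemann surface, $\Cov_0^P$ is the closure of $\{(z,w):z\ne w,\ P(z)=P(w)\}$.

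\begin{rmk}\label{r.fibres}
If one of $P,Q$ has degree at least $3$, the grand orbit relation of $F=\Cov_0^P\circ\Cov_0^Q$ is generated by the fibres of $P$ and $Q$. Indeed, if $\deg Q\ge3$, any two points of a fibre of $Q$ have a common image under $F$, and $\Cov_0^P\subset F\circ\Cov_0^Q$. If $\deg P\ge3$, argue with $F^{-1}$.
\end{rmk}

\begin{deft}\label{d.acts}
Let $\Omega\subset X$ be a nonempty open set, invariant under $F$ and $F^{-1}$, with finitely many components $\Omega_j$. We say that $F$ \textit{acts as $\Gamma$ on $\Omega$} if there are holomorphic maps $\phi_j:\D\to\Omega_j$, each identifying $\Omega_j$ with the quotient of $\D$ by a finite (possibly trivial) subgroup of $\Gamma$, such that $\phi_i(\zeta)$ and $\phi_j(\zeta')$ lie in one grand orbit if and only if $\zeta'\in\Gamma\zeta$.
\end{deft}

A \textit{pinched neighborhood} of $K$ is a Jordan domain $U$ such that $K\subset\overline U$ and $K\cap\partial U$ is finite or empty.

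\begin{deft}\label{d.mating}
A correspondence $F$ acting as $\Gamma$ on $\Omega$ is a \textit{mating} of $\Gamma$ with $R$ if there are a pinched neighborhood $U$ of $K$ and a continuous map $\psi:\overline U\to X$, injective and orientation-preserving on $U$, such that:
\begin{itemize}
\item $\psi(K)\cap\Omega=\emptyset$ and $\psi(U\setminus K)\subset\Omega$;
\item $(\psi(z),\psi(R(z)))\in F$ for all $z\in K$.
\end{itemize}
The mating is \textit{irreducible} if, for each $n\ge1$, the set $\{(\psi(z),\psi(R^n(z))):z\in K\}$ lies on a single irreducible component $C_n$ of $F^n$.
\end{deft}

\begin{rmk}\label{r.irred}
The definition is deliberately weak, since this strengthens the obstruction: the conjugacy is only topological, and nothing is asked of the rest of $X\setminus\Omega$. If $K$ is a closed Jordan disk, every mating is irreducible, because $F^n$ has finitely many singular points and no finite set disconnects $K$. This covers the main theorems of \cite{MM2,LMM1}. For the parabolic matings constructed in \cite{BLLM,BLR}, one takes for $\psi$ the hybrid conjugacy. If no critical orbit hits the parabolic point, each iterate of the pinched polynomial-like branch is holomorphic on a connected open set, so the mating is irreducible.
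\end{rmk}

\section{The Galois group and the proof of Theorem \ref{D}}\label{s.galois}

In this section we assume only that $F$ acts as $\Gamma$ on $\Omega$. Consider the countable set of holomorphic maps from $\D$ to $X$
\[ \cV=\{\phi_j\circ\gamma:\ \gamma\in\Gamma,\ \Omega_j\text{ a component of }\Omega\}. \]
The group $\Gamma$ acts on it by $\gamma u=u\circ\gamma^{-1}$, with finite stabilizers and finitely many orbits. The grand orbit of $u(\zeta)$ is $\{v(\zeta):v\in\cV\}$.

\begin{lema}\label{l.graph}
\begin{enumerate}[(a)]
\item For $u,v\in\cV$, the image of $(u,v):\D\to X\times X$ lies on a unique orbit curve $C(u,v)$.
\item Let $C$ be an orbit curve whose first projection has degree $n$, and let $u\in\cV$. Exactly $n$ elements $v$ satisfy $C(u,v)=C$. For $\zeta$ outside a countable set, the corresponding points $(u(\zeta),v(\zeta))$ are all the points of $C$ over $u(\zeta)$.
\item Join $u$ to $v$ when $C(u,v)\subset F\cup F^{-1}$. Then $\cV$ is a connected locally finite graph, quasi-isometric to $\Gamma$.
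\end{enumerate}
\end{lema}
\begin{proof}
Some orbit curve contains $(u(\zeta),v(\zeta))$ for uncountably many $\zeta$, hence for all $\zeta$. This gives (a). Distinct irreducible curves have finite intersection. So, for $\zeta$ outside a countable set, the points $v(\zeta)$ are distinct, each $(u(\zeta),v(\zeta))$ lies on just one orbit curve, and each orbit curve has its full number of points over each $u(\zeta)$. This gives (b), and identifies the graph $\cV$ with the graph of $F$ on a grand orbit. That graph is connected and locally finite, and (c) follows from the \v{S}varc--Milnor lemma.
\end{proof}

Each $u\in\cV$ gives an embedding $u^*$ of the function field $\C(X)$ in the field of meromorphic functions on $\D$. Let $L_u$ be its image, and let $L$ be the field generated by all the $L_u$. By Lemma~\ref{l.graph}(a), $L$ is algebraic over each $L_u$. We identify $u$ with $u^*$, and let field automorphisms act on embeddings by composition.

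\begin{deft}
The \textit{Galois group} $G$ of $F$ is the group of $\C$-automorphisms of $L$ that preserve the set $\cV$.
\end{deft}

This group contains $\Gamma$. It preserves the curves $C(u,v)$, and so acts on the graph $\cV$. We give it the topology of pointwise convergence on $\cV$.

\begin{lema}\label{l.galois}
If $C(u,v)=C(u',v')$, some element of $G$ sends $(u,v)$ to $(u',v')$. In particular $G$ is transitive on $\cV$. The extension $L/L_u$ is Galois, and its group is the stabilizer $G_u$.
\end{lema}
\begin{proof}
Let $\overline L$ be an algebraic closure of $L$. If the first projection of an orbit curve $C$ has degree $n$, then each $u'\in\cV$ has exactly $n$ extensions to an embedding $\C(C)\to\overline L$. By Lemma~\ref{l.graph}(b), all of them come from pairs $(u',v')$ with $v'\in\cV$. Hence a $\C$-automorphism of $\overline L$ that sends one element of $\cV$ into $\cV$ sends all of $\cV$ into $\cV$. The same holds for its inverse, so it restricts to an element of $G$. Applied to the automorphisms fixing $L_u$, this proves the last statement. If $C(u,v)=C(u',v')=C$, the isomorphism $L_uL_v\cong\C(C)\cong L_{u'}L_{v'}$ extends to an automorphism of $\overline L$, which proves the first. Transitivity is the case where $C$ is the diagonal.
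\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The graph $\cV$ is quasi-isometric to the hyperbolic plane, so $G$ acts on its boundary circle. Let $N$ be the kernel of this action. The action of the profinite group $G_u$ is continuous, since an automorphism fixing a large ball about $u$ moves every boundary point only slightly. A compact group of orientation-preserving circle homeomorphisms is conjugate to a closed group of rotations, as one sees by averaging Lebesgue measure. If it is also profinite, it is finite. Hence $N\cap G_u$ has finite index in $G_u$.

The group $N$ preserves the bounded set of approximate centers of any ideal triangle, so it has a finite orbit in $\cV$. As $N$ is normal and $G$ is transitive, all $N$-orbits have the same size. By Lemmas~\ref{l.graph} and~\ref{l.galois}, the first projection of $C(u,v)$ has degree
\[ |G_uv|\le[G_u:N\cap G_u]\,|Nu|. \]
The transpose of an orbit curve is an orbit curve, so the bidegrees are bounded.

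Since $N$ has finite orbits on $L$, the field $L$ is algebraic over the fixed field $L^N$. Also $L^N\subset L^{N\cap G_u}$, a finite extension of $L_u$. So $L^N$ is the function field of a compact Riemann surface $Y$, on which $\Gamma$ acts. The kernel of this action has finite orbits on $L$, hence on $\cV$, and is therefore finite. A compact Riemann surface of positive genus has a virtually abelian automorphism group. Thus $Y$ is a sphere, and a generator $y$ of $L^N$ has the required property.
\end{proof}

For lattices with cusps we use the following theorem of Mosher, Sageev and Whyte \cite[Theorem 1]{MSW}: every cobounded quasi-action of a group on a bushy tree of bounded valence is quasi-conjugate to an isometric action on a bushy tree of bounded valence. A tree is \textit{bushy} if every point is within bounded distance of a vertex with at least three unbounded complementary components.

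\begin{prop}\label{p.tree}
If $\Gamma$ has cusps, then $G$ acts on a locally finite tree $T$ without leaves, and there is a $G$-equivariant quasi-isometry $\pi$ from $\cV$ to the vertex set of $T$. The action of $\Gamma$ on $T$ is proper and cocompact, and the distance between $\pi(u)$ and $\pi(v)$ depends only on $C(u,v)$.
\end{prop}
\begin{proof}
The graph $\cV$ is quasi-isometric to the trivalent tree, and $G$ is transitive on it. The theorem just quoted gives a $G$-tree $T$ and a quasi-isometry $\cV\to T$ that is equivariant up to bounded error. Replace $T$ by the union of its bi-infinite lines, and subdivide each edge once. The group $G_u$ has a bounded orbit in $T$, so it fixes a vertex $o$. The map $\pi(gu)=go$ is equivariant and lies at bounded distance from the previous one. The assertion about $\Gamma$ follows from its action on $\cV$, and the last assertion follows from Lemma~\ref{l.galois}.
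\end{proof}

\section{The obstruction and the proof of Theorem \ref{C}}\label{s.obstruction}

Let $F$ be an irreducible mating of $\Gamma$ with $R$. Infinitely many points of $K$ have $d^n$ distinct preimages in $K\cap U$ under $R^n$, so the second projection of $C_n$ has degree at least $d^n$. By Theorem~\ref{D}, $\Gamma$ has cusps. Fix $T$ and $\pi$ as in Proposition~\ref{p.tree}. We show that all widths are at most $2$, in the following steps:
\begin{itemize}
\item we express the action of $R$ on prime ends piecewise by elements of $\Gamma$;
\item we use irreducibility to show that $R$ acts as a shift along geodesic rays of $T$;
\item we show that the rays just to the left of a rational point of $\T$ eventually determine those just to its right;
\item we apply this to the rays that run along the axis of a parabolic point.
\end{itemize}

\begin{lema}\label{l.model}
There are a finite set $E\subset\T$ and maps $x$, $u$, $\gamma$ from $\T\setminus E$ to $\s^1$, $\cV$, $\Gamma$ respectively, with the following properties. On each component of $\T\setminus E$, the maps $u$ and $\gamma$ are constant and $x$ is an orientation-preserving embedding. If $u_0=u$ and
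\[ u_n(t)=\gamma(t)\gamma(mt)\cdots\gamma(m^{n-1}t)\,u(m^nt), \]
then, wherever the terms are defined,
\begin{equation}\label{e.model}
x(t)=\gamma(t)\,x(mt),\qquad C(u_0(t),u_1(t))=C_1,\qquad C(u_0(t),u_2(t))=C_2 .
\end{equation}
\end{lema}
\begin{proof}
The components of $\Omega$ are simply connected, so they lift to the universal cover of $X$, as does $\psi$, and the planar theory of prime ends applies to them. A pair $(u,x)\in\cV\times\s^1$ determines a prime end $[u,x]$ of $u(\D)$. Two pairs determine the same prime end exactly when they lie in the same $\Gamma$-orbit.

We first transfer prime ends by $\psi$. The set $\partial U\cap\cA$ is a Jordan curve or a finite union of crosscuts. Let $E_0\subset\T$ be a nonempty finite set containing the ends of these crosscuts. By (P1), each $t\notin E_0$ has a neighborhood in $\cA$ that lies in $U$. So $t$ is defined by a chain of crosscuts $c_n$, with diameters tending to $0$ and closures in $U$, that cut off domains $D_n\subset U$. The arcs $\psi(c_n)$ are crosscuts of a component $\Omega_j$, and their diameters tend to $0$ by uniform continuity. The set $\psi(D_n)$ is open, and it is closed in $\Omega_j\setminus\psi(c_n)$ because $\psi(K)$ misses $\Omega$. Hence the $\psi(D_n)$ define a prime end $h(t)$ of $\Omega_j$. In this way $\psi$ extends to a continuous orientation-preserving map $h$ on $\T\setminus E_0$. It is injective, since disjoint domains in $U$ have disjoint images. On each component of $\T\setminus E_0$ we write $h(t)=[u(t),x(t)]$, with $u$ constant and $x$ continuous.

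Now suppose that $t,mt,m^2t\notin E_0$ and that the ray $t$ lands at $z$. After excluding countably many $z$, we may assume that $z$ is not critical and has at most two accesses, that $z,R(z)\in U$, and that near $(\psi(z),\psi(R(z)))$ the curve $C_1$ is the graph of a conformal map $f$. We may assume the same for $R(z)$ in place of $z$, and also that $x(t)$ has trivial stabilizer in $\Gamma$. Call such $t$ \textit{good}. By (P1) and (P3), the good rays in any interval have uncountably many landing points.

Let $t$ be good, and let $\alpha$ be a curve ending at $z$ through the access $t$. A tail of $\psi\circ\alpha$ has the form $u(t)\circ\beta$, where $\beta$ is a curve in $\D$ ending at $x(t)$. Lemma~\ref{l.access} applies to the germ $R^{-1}\circ\psi^{-1}\circ f\circ\psi$ at $z$. It shows that $\alpha'=\psi^{-1}\circ f\circ\psi\circ\alpha$ ends at $R(z)$ through the access $mt$. By Lemma~\ref{l.graph}(b) and the identity theorem, $f\circ u(t)$ agrees along a tail of $\beta$ with some $v_1\in\cV$ satisfying $C(u(t),v_1)=C_1$. Thus $\psi\circ\alpha'=v_1\circ\beta$. Repeating the argument with $\alpha'$, we obtain $v_2\in\cV$ such that
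\begin{equation}\label{e.good}
h(mt)=[v_1,x(t)],\qquad h(m^2t)=[v_2,x(t)],\qquad(\psi(z),\psi(R^2(z)))\in C(u(t),v_2).
\end{equation}

On a component of $\T\setminus(E_0\cup m^{-1}E_0)$, the elements $\gamma$ with $C(u(t),\gamma u(mt))=C_1$ form a fixed finite set. By \eqref{e.good}, one of them satisfies $x(t)=\gamma x(mt)$ when $t$ is good, and so by continuity for every $t$. Distinct M\"obius maps agree at no more than two points. Hence this element $\gamma(t)$ is unique and locally constant outside a finite set $E\supset E_0\cup m^{-1}E_0$. This gives the first two identities in \eqref{e.model}. It also gives $h(m^2t)=[u_2(t),x(t)]$, so $v_2=u_2(t)$ for good $t$. On an interval where $u_0$ and $u_2$ are constant, \eqref{e.good} now shows that $C(u_0,u_2)$ meets $C_2$ in infinitely many points. These curves are therefore equal.
\end{proof}

Let $E_\infty$ be the countable set of points whose forward orbit meets $E$.

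\begin{lema}\label{l.rays}
There are an integer $\ell\ge1$ and geodesic rays $\rho_t(0),\rho_t(1),\dots$ in $T$, for $t\notin E_\infty$, such that:
\begin{enumerate}[(a)]
\item $[\rho_t(n\ell),\rho_t((n+1)\ell)]$ is the middle segment of length $\ell$ of $[\pi u_n(t),\pi u_{n+1}(t)]$;
\item $\rho_t(i+\ell)=\gamma(t)\rho_{mt}(i)$ for all $i\ge0$;
\item $\Phi$ sends the end of $\rho_t$ to $x(t)$.
\end{enumerate}
\end{lema}
\begin{proof}
Write $p_n=\pi u_n(t)$. We have $u_{n+1}(t)=\gamma(t)u_n(mt)$. By \eqref{e.model} and Proposition~\ref{p.tree}, the distances $\ell_1=\operatorname{dist}(p_n,p_{n+1})$ and $\ell_2=\operatorname{dist}(p_n,p_{n+2})$ depend neither on $n$ nor on $t$. So consecutive segments $[p_{n-1},p_n]$ and $[p_n,p_{n+1}]$ overlap in a segment of constant length $r=\ell_1-\ell_2/2$.

Suppose that $2r\ge\ell_1$. Then all these segments have the same midpoint, so $u_n(t)$ takes finitely many values as $n$ varies. The same is then true of $\gamma(t)\cdots\gamma(m^{n-1}t)$, of $x(m^nt)$, and of $m^nt$. This is false for irrational $t$. Hence $\ell=\ell_1-2r>0$. The middle segments of length $\ell$ join up without backtracking, and so form a geodesic ray satisfying (a) and (b).

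By (a), the end of $\rho_t$ depends continuously on $t\in\T\setminus E_\infty$. Only finitely many periodic points lie in $E_\infty$, so it suffices to prove (c) when $m^nt=t$ for some $n\ge1$. Put $g=\gamma(t)\cdots\gamma(m^{n-1}t)$. Then $x(y)=g\,x(m^ny)$ for $y$ near $t$, so the fixed point $x(t)$ of $g$ attracts from both sides, and $g$ is hyperbolic. By (b), $g$ shifts $\rho_t$ into itself, so $\rho_t$ converges to the attracting end of $g$. This proves (c).
\end{proof}

Let $V(T)$ be the vertex set of $T$. The quotient $(V(T)\times\s^1)/\Gamma$ is a finite union of oriented circles. For $i\ge0$ we define a map to this quotient by
\[ \Theta_i(t)=[\rho_t(i),x(t)]. \]
By Lemma~\ref{l.rays}(a), $t\mapsto\rho_t(i)$ is a step function. Thus $\Theta_i$ extends to an orientation-preserving local homeomorphism outside a finite subset of $\T$. Its fibres have bounded size, and it has one-sided limits $\Theta_i(t^\pm)$ everywhere. By Lemma~\ref{l.rays}(b),
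\begin{equation}\label{e.shift}
\Theta_i\circ m=\Theta_{i+\ell}.
\end{equation}

\begin{lema}\label{l.sides}
Let $t,s\in\T$ be rational, and suppose that $\Theta_i(t^-)=\Theta_j(s^-)$. Then $\Theta_{i+n\ell}(t^+)=\Theta_{j+n\ell}(s^+)$ for some $n\ge0$.
\end{lema}
\begin{proof}
We regard the maps $\Theta_i$ as periodic functions on $\R$. By hypothesis there is an increasing homeomorphism $\kappa:(t-\varepsilon,t)\to(s-\varepsilon',s)$ with $\Theta_j\circ\kappa=\Theta_i$. If $x(y)$ is not parabolic, Lemma~\ref{l.rays}(c) shows that $\rho_y(i)$ and $x(y)$ determine the rest of the ray $\rho_y$. So, by \eqref{e.shift}, for all $y\in(t-\varepsilon,t)$ outside a countable set,
\begin{equation}\label{e.match}
\Theta_j(d^n\kappa(y))=\Theta_i(d^ny)\qquad\text{for all }n\ge0 .
\end{equation}
Choose $t',s'$ such that $(d^nt,d^ns)\equiv(t',s')$ modulo $1$ for infinitely many $n$. By \eqref{e.shift}, it is enough to prove that $\Theta_i(t'^+)=\Theta_j(s'^+)$.

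Suppose not. For small $\delta$, the arcs $\Theta_i((t',t'+\delta))$ and $\Theta_j((s',s'+\delta))$ are disjoint. Pick a point $\theta_1$ in the first and a point $\theta_2$ in the second. We choose them different from $\Theta_i(t')$ and $\Theta_j(s')$, and from the countably many values taken by either side of \eqref{e.match} at exceptional $y$, whenever these are defined.

As $y$ increases through $\R$, record the successive visits of $\Theta_i(y)$ to $\{\theta_1,\theta_2\}$. This gives a periodic sequence $(\mu_l)_{l\in\Z}$, which we index so that $\mu_0$ is the first visit after $t'$. Define $(\nu_l)$ in the same way from $\Theta_j$ and $s'$. Then $\mu_0=\theta_1$ and $\nu_0=\theta_2$. For infinitely many $n$, equation \eqref{e.match} matches the visits in $(t'-d^n\varepsilon,t')$, in order, with those in $(s'-d^n\varepsilon',s')$. Hence $\mu_l=\nu_l$ for all $l<0$. Both sequences are periodic, so $\mu_0=\nu_0$, a contradiction.
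\end{proof}

From now on we fix an open interval $I\subset\T\setminus E$ on which $\rho_t(0)$ is a constant vertex $w$. We shall use the standard fact that the pairs of fixed points of hyperbolic elements of $\Gamma$ are dense in $\s^1\times\s^1$. The image under $\Phi$ of the set of ends of a half-tree has interior. So we can find a hyperbolic element with attracting fixed point in $x(I)$ and repelling end in any given half-tree.

\begin{prop}\label{p.width}
Every parabolic point has width at most $2$ in $T$.
\end{prop}
\begin{proof}
Let $c$ be a parabolic point. Index the vertices $(b_j)_{j\in\Z}$ of its axis so that $\Phi^{-1}(y)\to b_{\pm\infty}$ as $y\to c^\pm$. Let $\omega$ be the translation length of a generator of the stabilizer of $c$. Then $[b_i,c]=[b_j,c]$ if and only if $\omega$ divides $i-j$.

Let $b_j$ be a branch vertex, and let $B$ be a component of $T\setminus\{b_j\}$ that misses the axis. Take a hyperbolic element with attracting fixed point in $x(I)$ and repelling end in $B$. A high power $g$ of it satisfies $g^{-1}w\in B$ and $gc=x(t)$ for some $t\in I$. As $y\to t^\pm$, Lemma~\ref{l.rays}(c) shows that $g^{-1}\rho_y$ converges to the ray from $g^{-1}w$ to $b_{\pm\infty}$. Both of these rays reach the axis at $b_j$, say after $i$ steps. Therefore
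\begin{equation}\label{e.fork}
\Theta_{i+n}(t^\pm)=[b_{j\pm n},c]\qquad\text{for all }n\ge0 .
\end{equation}
In particular $\Theta_i((m^nt)^+)$ takes finitely many values. The map $y\mapsto\Theta_i(y^+)$ is finite-to-one, so $t$ is rational.

Let $b_{j+\delta}$, with $\delta>0$, be another branch vertex, and let $s$ and $i'$ be the corresponding data. By \eqref{e.fork},
\[ \Theta_i(t^-)=[b_j,c]=\Theta_{i'+\delta}(s^-). \]
Lemma~\ref{l.sides} gives an $n$ such that
\[ [b_{j+n\ell},c]=\Theta_{i+n\ell}(t^+)=\Theta_{i'+\delta+n\ell}(s^+)=[b_{j+2\delta+n\ell},c]. \]
So $\omega$ divides $2\delta$. The branch vertices of the axis thus occupy at most two residue classes modulo $\omega$.
\end{proof}

Propositions~\ref{p.width} and~\ref{p.count} prove the implication $(1)\Rightarrow(3)$ of Theorem~\ref{A}. The same rays also determine the structure of $G$.

\begin{proof}[Proof of Theorem \ref{C}]
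All the pairs $(u_n(t),u_{n+1}(t))$ have the same curve $C_1$. By Lemmas~\ref{l.galois} and~\ref{l.rays}(a), for each $i$ the $i$-th oriented edges of all the rays $\rho_t$ lie in one $G$-orbit. Let $e,e'$ be two edges leaving a branch vertex $o$. Take a hyperbolic element with attracting fixed point in $x(I)$ and repelling end in a third branch at $o$. For a high power $g$, the vertex $g^{-1}w$ lies in that branch, and $g\circ\Phi$ sends all ends beyond $e$ and $e'$ into $x(I)$. Then $ge$ and $ge'$ are the $i$-th edges of two rays $\rho_t,\rho_s$, for the same $i$. Hence the stabilizer in $G$ of each vertex of $T^*$ is transitive on the edges at that vertex.

Let $T'$ be $T^*$, subdivided once if $G$ inverts an edge. Then $T'/G$ is a segment. The group $G_u$ fixes a point of $T'$, and hence a vertex $o_1$. Let $o_2$ be a neighbor of $o_1$, let $G_i$ be the stabilizer of $o_i$, and put $H=G_1\cap G_2$. By Bass--Serre theory \cite{Ser}, $G=G_1*_HG_2$. Each of $G_1,G_2,H$ has finite orbits in $\cV$. Each contains the stabilizer of a pair $(v,v')$ for which $[\pi v,\pi v']\supset[o_1,o_2]$. So these subgroups are compact and open. It follows that $L$ is Galois over their fixed fields, with these groups, and that the fixed fields are the function fields of compact Riemann surfaces $Y_1,Y_2,X'$. The inclusions $H\subset G_i$ and $G_u\subset G_1$ give $P$, $Q$ and $\varpi$. The degrees of $P$ and $Q$ are the valences of $o_1$ and $o_2$. Thus (4) follows from Proposition~\ref{p.count}, since $ka\ne kb$ rules out inversions.

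Let $\widetilde X$ be the set of nontrivial places of $L$ over $\C$. A Galois group acts transitively on the places above a given one, so $X,X',Y_i$ are the quotients of $\widetilde X$ by $G_u,H,G_i$. A place $\mathfrak p$ determines a point $v(\mathfrak p)\in X$ for each $v\in\cV$, and every point of $C(u,v)$ has the form $(u(\mathfrak p),v(\mathfrak p))$. So the grand orbits of $F$ are the images of the $G$-orbits in $\widetilde X$. By Remark~\ref{r.fibres}, the same is true for $\Cov_0^P\circ\Cov_0^Q$, because $G_1$ and $G_2$ generate $G$. This proves (1). If a place has nontrivial stabilizer, then $v(\mathfrak p)=v'(\mathfrak p)$ for some $v\ne v'$. This happens for only countably many grand orbits, since $C(v,v')$ meets the diagonal in a finite set. Every other grand orbit in $X'$ is a copy of the set of edges of $T'$, with $P$ and $Q$ giving the endpoints. This proves (2).

For (3), apply Lemma~\ref{l.rays} with $T=T'$ and $\pi(gu)=go_1$. The vertices $\rho_t(0)$ and $\rho_t(\ell)$ lie in one $G$-orbit, so $\ell$ is even. Put $\lambda=((\deg P-1)(\deg Q-1))^{\ell/2}$. Among the rays to a given end, exactly $\lambda^n$ reach a given vertex after $n\ell$ steps. So, for $t$ outside a countable set, $\Theta_0$ maps the $d^n$ points of $m^{-n}(t)$ to at most $\lambda^n$ points. Its fibres have bounded size, so $d\le\lambda$. Conversely, the step function $t\mapsto\rho_t(n\ell)$ has $O(d^n)$ steps. On $I$, its values include all the vertices at distance $n\ell$ from $w$ in a fixed half-tree, and the number of these is at least a constant times $\lambda^n$ for large $n$. Hence $d=\lambda$.
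\end{proof}

\begin{proof}[Proof of Corollary \ref{c.conf}]
A conformal mating of $A$ with such a polynomial $R$ provides a Jordan curve with complementary domains $\Omega$ and $W$, a conformal map $\phi:\D\to\Omega$, and a homeomorphism $\psi:K\to\overline W$, conformal in the interior, such that $f=\psi R\psi^{-1}$ equals $\phi A\phi^{-1}$ on $\partial W$. Suppose that the graph of $f|_W$ lies on an irreducible algebraic curve $F$. Let $\pi_1,\pi_2$ be the two projections from its normalization.

Call the components of $\pi_1^{-1}(\Omega\cup W)$ \textit{sheets}. A sheet over $\Omega$ is \textit{dynamical} if $\pi_2=\phi\gamma\phi^{-1}\pi_1$ on it for some $\gamma\in\Gamma$. A sheet over $W$ is dynamical if $\pi_2$ maps it into $W$ and $f^i\pi_2=f^j\pi_1$ on it for some $i,j\ge0$. It is enough to check these identities on an open subset of the sheet. For sheets over $W$ this uses $f(\partial W)\subset\partial W$, which keeps $\pi_2$ inside $W$ during analytic continuation. The graph of $f|_W$ is a dynamical sheet.

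Suppose that two sheets share a boundary arc, and that one is dynamical. Near a generic point of the arc, $g=\pi_2\pi_1^{-1}$ is conformal and preserves $\partial W$ and its two sides. If $g=\phi\gamma\phi^{-1}$ on the side of $\Omega$, then orbit equivalence gives $i,j$ with $A^i\gamma=A^j$ at uncountably many points of the corresponding arc of $\s^1$. Both sides are piecewise M\"obius, so they agree on a subarc. Thus $f^ig=f^j$ on an arc of $\partial W$, and by boundary uniqueness also on the side of $W$. Conversely, if $f^ig=f^j$ on the side of $W$, then $\phi^{-1}g\phi$ agrees with an element of $\Gamma$ on a subarc, and so on the side of $\Omega$. By connectedness all sheets are dynamical.

So $\Omega$ is invariant under $F^{\pm1}$, and over $\Omega$ the curve $F$ is a finite union of graphs of elements of $\Gamma$. These include the pieces of $A$, which generate $\Gamma$ by the identities $A^i\gamma=A^j$. Extending $\psi$ by the Schoenflies theorem, we see that $F$ is a mating of $\Gamma$ with $R$. It is irreducible by Remark~\ref{r.irred}, so $\Gamma$ satisfies (3).
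\end{proof}

\section{Welding and the proofs of Theorems \ref{B} and \ref{A}}\label{s.welding}

We use two results of Lyubich, Merenkov, Mukherjee and Ntalampekos.
\begin{enumerate}[(W1)]
\item (A case of \cite[Theorem 4.9]{LMMN}.) Let $A$ be an expansive orientation-preserving covering of $\s^1$ of degree $d$, with a Markov partition into closed arcs $I_j$. Suppose that $A|_{I_j}$ extends holomorphically near $I_j$, and conformally to a neighborhood $U_j$ of the interior of $I_j$, with $A(U_j)\supset U_i$ whenever $A(I_j)\supset I_i$. Suppose that each periodic endpoint is parabolic on both sides, with equal multiplicities. Then every orientation-preserving conjugacy from $z^d$ to $A$ extends to a David homeomorphism of the disk.
\item (\cite[Section 2]{LMMN}.) The image of $\s^1$ under a David homeomorphism of $\Ch$ is locally conformally removable: an embedding of an open set that is conformal off this curve is conformal.
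\end{enumerate}

\subsection{Two circle maps}

Let $\Sigma$ be as in Theorem~\ref{B}(1). Put $n_1=ka$, $n_2=kb$ and $d=(n_1-1)(n_2-1)$. The inequality $\chi(\Sigma)<0$ is equivalent to $d>1$. Draw a Jordan curve through all the punctures that separates the two distinguished points. Lift its $k$ arcs to $\D$ and replace them by geodesics. We obtain a locally finite $\Gamma$-invariant tiling by ideal polygons of two colors, in which adjacent tiles have different colors. The tiles of color $i$ form one orbit and have $n_i$ sides. A tile with two sides is a geodesic, which causes no difficulty below.

Fix a tile $\Pi_i$ of each color, with stabilizer $\Gamma_i$, and let $q_i:\overline\D\to D_i=\overline\D/\Gamma_i$ be the quotient map. We identify $D_i$ conformally with $\{|z|\ge1\}\subset\Ch$. The vertices of $\Pi_i$ give $k$ \textit{marked points} on $\partial D_i$, one for each puncture. Let $e_1,\dots,e_k$ be consecutive sides of $\Pi_1$, and let $\gamma_j\in\Gamma$ carry the tile across $e_j$ to $\Pi_2$. The ends of $e_j$ divide $\s^1$ into an arc $I_j^1$ facing away from $\Pi_1$ and a complementary arc $I_j^2$. The arcs $q_1(I_j^1)$ tile $\partial D_1$, and the arcs $q_2\gamma_j(I_j^2)$ tile $\partial D_2$ in the opposite cyclic order. Define $A_1:\partial D_1\to\partial D_2$ and $A_2:\partial D_2\to\partial D_1$ by
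\[ A_1(q_1\zeta)=q_2\gamma_j\zeta\quad(\zeta\in I_j^1),\qquad A_2(q_2\gamma_j\zeta)=q_1\zeta\quad(\zeta\in I_j^2). \]
At a marked point, both one-sided values are the marked point of the same puncture, so these maps are continuous. Each of the $k$ arcs of $\partial D_1$ is mapped over $n_2-1$ consecutive arcs of $\partial D_2$. Thus $A_1$ is a covering of degree $n_2-1$, and likewise $A_2$ has degree $n_1-1$.

\begin{lema}\label{l.weld}
There are orientation-preserving homeomorphisms $\eta_i:\s^1\to\partial D_i$ such that
\begin{equation}\label{e.eta}
A_1(\eta_1(z))=\eta_2(z^{n_2-1}),\qquad A_2(\eta_2(z))=\eta_1(z^{n_1-1}).
\end{equation}
For any such pair, the sphere $Y_i=\overline\D\cup_{\eta_i}D_i$ has a complex structure extending those of the two disks, in which the seam is locally conformally removable.
\end{lema}
\begin{proof}
Let $A=A_2A_1$. The preimages of the marked points under $A^N$ form a Markov partition. Its arcs are the images of the arcs cut off by the outer sides of the tiles at distance $2N$ from $\Pi_1$. Their diameters tend to $0$ as $N\to\infty$, so $A$ is conjugate to $z^d$ and is expansive. Let $\eta_1$ be a conjugacy sending $1$ to a marked point. Define $\eta_2$ by lifting, so that the second equation in \eqref{e.eta} holds and $\eta_2(1)=A_1(\eta_1(1))$. The two sides of the first equation are then lifts of $\eta_1(z^d)$ under $A_2$ that agree at $1$, so they are equal.

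Any solution of \eqref{e.eta} conjugates $z^d$ to $A_2A_1$ and to $A_1A_2$. We check (W1) for $A=A_2A_1$, the other case being symmetric. Fix a large $N$. Lift each arc of the partition to $\s^1$, take the round disk orthogonal to $\s^1$ that meets it in this lift, and let $U_j$ be its image under the rational extension of $q_1$. The map $q_1$ is injective on these disks, and $A$ is induced by elements of $\Gamma$, so the conditions on the $U_j$ hold. The periodic endpoints are the marked points. There, both branches of $A$ are induced by nontrivial elements of $\Gamma$ fixing a cusp, so both are parabolic of multiplicity two.

By (W1) and reflection, $\eta_i$ extends to a David homeomorphism of $\{|z|\ge1\}$. The David integrability theorem gives a David homeomorphism $\Psi_i$ of $\Ch$ that is conformal on $\D$ and has the Beltrami coefficient of $\eta_i$ outside. By uniqueness of solutions, $\Psi_i\circ\eta_i^{-1}$ is conformal on the interior of $D_i$; see \cite[Theorems 2.1 and 2.2]{LMMN}. These two maps identify $Y_i$ with $\Ch$, and (W2) applies to the seam.
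\end{proof}

\subsection{Proofs of Theorems \ref{B} and \ref{A}}

\begin{proof}[Proof of Theorem \ref{B}]
We begin with (1). Take copies $\Lambda_1,\Lambda_2,\Delta_1,\dots,\Delta_k$ of $\overline\D$. In $\Delta_j$, glue $\zeta\in I_j^1$ to $\eta_1^{-1}(q_1\zeta)\in\partial\Lambda_1$, and glue $\zeta\in I_j^2$ to $\eta_2^{-1}(q_2\gamma_j\zeta)\in\partial\Lambda_2$. The result is a topological sphere $X$, in which $\Lambda_1$ and $\Lambda_2$ touch at $k$ points and the $\Delta_j$ fill the gaps. Define $P:X\to Y_1$ and $Q:X\to Y_2$ by
\[
P=\begin{cases} z&\text{on }\Lambda_1,\\ z^{n_1-1}&\text{on }\Lambda_2,\\ q_1&\text{on }\Delta_j,\end{cases}
\qquad
Q=\begin{cases} z^{n_2-1}&\text{on }\Lambda_1,\\ z&\text{on }\Lambda_2,\\ q_2\circ\gamma_j&\text{on }\Delta_j.\end{cases}
\]
These maps are continuous by \eqref{e.eta}.

Away from the touching points, $P$ is a local homeomorphism along $\Lambda_1$ and $Q$ is one along $\Lambda_2$. Together with the interiors of the $\Delta_j$, they form a complex atlas on the complement of the touching points. The map $P$ is holomorphic off $\partial\Lambda_2$ and locally injective along it, so it is holomorphic there too by Lemma~\ref{l.weld}. The same holds for $Q$. At each touching point, the nonconstant holomorphic map $P$ has a limit, so the corresponding annular end is conformally a punctured disk. Hence $X$ is the Riemann sphere and $P,Q$ are rational. Counting the preimages of a point of $\D\subset Y_i$ gives $\deg P=n_1$ and $\deg Q=n_2$.

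Let $F=\Cov_0^P\circ\Cov_0^Q$, let $\phi_j$ be the inclusion of the interior of $\Delta_j$, and let $\Omega$ be the union of these interiors. It is a union of fibres of $P$, and also of $Q$. The points $\phi_j(\zeta)$ and $\phi_{i}(\zeta')$ have the same image under $P$ exactly when $\zeta'\in\Gamma_1\zeta$, and under $Q$ exactly when $\zeta'\in\gamma_{i}^{-1}\Gamma_2\gamma_j\zeta$. The group generated by these elements contains the stabilizer of $\Pi_1$ and moves $\Pi_1$ to every tile at distance two, so it is $\Gamma$. By Remark~\ref{r.fibres}, $F$ acts as $\Gamma$ on $\Omega$.

The correspondence $\Cov_0^Q$ sends $z\in\Lambda_1$ to $z^{n_2-1}\in\Lambda_2$, and $\Cov_0^P$ sends this point to $z^d\in\Lambda_1$. Similarly, $F^{-1}$ has the branch $z^d$ on $\Lambda_2$. By the Schoenflies theorem, the identification $\overline\D\to\Lambda_1$ extends to a map $\psi$ as in Definition~\ref{d.mating}, on a neighborhood pinched at the touching points. This proves (1).

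For (2), let $\D/\Gamma'$ be the double cover of $\Sigma$ branched at two cone points of order $2$. It is a sphere with $2k$ punctures and two cone points of order $n$. Choose an arc in $\Sigma$ that joins the two branch points, passes through all the punctures and avoids the third cone point. We run the construction above for $\Gamma'$, with the preimage of this arc as the Jordan curve. The tiling is then $\Gamma$-invariant, and the elements of $\Gamma\setminus\Gamma'$ exchange the colors. Use one of them to identify $\Pi_2$ with $\Pi_1$, and $D_2$ with $D_1$. Then $A_1=A_2$, because both are given by moving the adjacent tile back to $\Pi_1$ by an element of $\Gamma$. This map has degree $2kn-1$ and its square is expansive. So we may take $\eta_1=\eta_2$ to be a conjugacy from $z^{2kn-1}$ to $A_1$.

For each $j$, a unique $\delta_j\in\Gamma\setminus\Gamma'$ carries the tile across $e_j$ to $\Pi_1$ and carries $e_j$ to a side $e_{j'}$ among $e_1,\dots,e_{2k}$. We have $\delta_{j'}=\delta_j^{-1}$. The maps $\delta_j:\Delta_j\to\Delta_{j'}$, together with the identity maps between $\Lambda_1$ and $\Lambda_2$, respect the gluing. They define an involution $J$ of $X$ with $Q=P\circ J$, which is holomorphic in our atlas and hence M\"obius. Put $F=\Cov_0^P\circ J$. By Remark~\ref{r.fibres}, its grand orbits are generated by $J$ and the fibres of $P$, so it acts on $\Omega$ as $\langle\Gamma',\delta_1\rangle=\Gamma$. It has the branch $z^{2kn-1}$ on $\Lambda_1$, and $F^{-1}$ has the same branch on $\Lambda_2$.
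\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implication $(1)\Rightarrow(3)$ was proved in Section~\ref{s.obstruction}. Theorem~\ref{B} gives $(3)\Rightarrow(2)$, since a M\"obius involution is $\Cov_0^Q$ for a quadratic map $Q$. Remark~\ref{r.irred} gives $(2)\Rightarrow(1)$. Finally, the quotient in (4) is the fundamental group of the closed orbifold obtained by filling in the punctures of $\Sigma$. This group is finite cyclic for a sphere with at most two cone points, and dihedral for a sphere with orders $2,2,n$. It is $A_4$, $S_4$ or $A_5$ for a sphere with orders $2,3,n$ and $n=3,4,5$, and it is infinite in all other cases. When it is finite, $\Sigma$ has a puncture because $\Gamma$ is infinite. Thus (3) and (4) are equivalent.
\end{proof}

\end{document}
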